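# A trigonometric approach to subcube partitions with application to irreducible partitions and hitting clause-sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partitions of $\{-1,1\}^n$ into subcubes are known in logic as unsatisfiable hitting clause-sets. We encode each subcube by a product of sines and cosines, as has been done for the words of quaternary code designs, and use this encoding to bound the rank of the interaction columns of a partition. Two sharp results follow. First, an irreducible partition involving all $n$ coordinates has at least $2n-1$ parts, as conjectured by Filmus, Hirsch, Kurz, Riazanov, Smal and Vinyals. Second, a nonsingular unsatisfiable hitting clause-set of deficiency $k\ge2$ has at most $4k-5$ variables. This proves the finiteness conjecture of Kullmann and Zhao for hitting clause-sets, with the exact bound that they proposed.

## 1. Introduction and preliminaries

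Partitions of the Boolean cube into subcubes occur in query complexity, in the theory of minimally unsatisfiable formulas, and as Boolean counterparts of disjoint covering systems of the integers. If such a partition has $N$ parts and involves all $n$ coordinates, then $N\ge n+1$ by Tarsi's lemma [1]. Equality holds for the leaves of a decision tree whose nodes query distinct coordinates. A basic question is how large the *deficiency* $k=N-n$ must be once tree-like pieces are excluded. Two ways of excluding them have been studied.

The first is to require that the partition be *nonsingular*, meaning that each coordinate is fixed at each of its two levels in at least two parts. There is no such partition with $k=1$ [4], and those with $k=2$ have $n\le3$ [8]. Kullmann and Zhao [10] proved that $n\le7$ when $k=3$. Their finiteness conjecture asserts that $n$ is bounded for every fixed $k$, and its sharp form asserts that the largest possible $n$ is $4k-5$. To our knowledge, no bound has been obtained for any $k\ge4$.

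The second is to require that the partition be *irreducible*, meaning that no nontrivial collection of parts can be merged into one subcube. This notion originates in work on covering systems [2, 9] and was used for formulas in [10, 11]. Filmus, Hirsch, Kurz, Riazanov, Smal and Vinyals [6] constructed irreducible partitions with $2n-1$ parts for all $n\ge3$. Supported by computations for small $n$, they conjectured that this is the minimum. The general lower bounds known to us exceed $n$ only by a constant.

The present paper proves both conjectures. Induction by fixing a coordinate is troublesome here, because this can turn an irreducible partition into a decision tree; see Example 2. We therefore keep the partition intact and treat it as a design whose runs are the parts.

Our representation resembles that of Zhang, Phoa, Mukerjee and Xu [12]. They wrote each word of a quaternary code design as a product of sines and cosines, and obtained its $J$-characteristic from trigonometric identities. We attach a product of the same form to each part and let the angles vary freely. The partition then becomes a single trigonometric identity. Excessive aliasing among its interactions forces certain trigonometric polynomials to factorize, and this yields a lower bound on the number of runs.

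Section 2 introduces the representation and states the rank theorem on which the other results rest. The bound $N\ge2n-1$ is proved in Section 3 and the bound $n\le4k-5$ in Section 4. Section 5 lists some remaining questions. The rank theorem is proved in the Appendix.

We close this section with the definitions. A vector $c\in\{-1,0,1\}^n$ stands for the subcube
$$\{x\in\{-1,1\}^n: x_j=c_j \text{ whenever } c_j\ne0\}.$$
A *partition* $D$ is an $N\times n$ array, with $n\ge1$ and no zero column, whose rows partition $\{-1,1\}^n$ in this sense. The absence of zero columns is called tightness in [6]. Rows $c,c'$ *clash* at $j$ if $c_jc'_j=-1$. Let $|c|$ be the number of nonzero entries of $c$. An array without zero columns is a partition if and only if every two rows clash somewhere and $\sum_c2^{-|c|}=1$. Replacing each row by the clause that is false exactly on it identifies partitions with unsatisfiable hitting clause-sets having $N$ clauses and $n$ variables.

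For a column $j$, a sign $\varepsilon$ and a set $S$ of columns, define the sets of rows
$$H(j,\varepsilon)=\{c:c_j=\varepsilon\},\qquad U_j=\{c:c_j\ne0\},\qquad U_S=\bigcup_{j\in S}U_j .$$
Let $s(D)$ be the number of pairs $(j,\varepsilon)$ with $|H(j,\varepsilon)|=1$. The partition is *nonsingular* if $s(D)=0$. It is *irreducible* if no set of $r$ rows, $1<r<N$, has a subcube as its union.

## 2. Interactions in a subcube partition

### 2.1. A trigonometric representation

For a row $c$ and angles $\theta=(\theta_1,\ldots,\theta_n)$, put
$$\psi_c(\theta)=\prod_{j:\,c_j=1}\cos\theta_j\prod_{j:\,c_j=-1}\sin\theta_j ;\tag{2.1}$$
compare equation (2.6) of [12]. For a real function $f$ on the rows, put
$$J(f;\theta)=\sum_c f(c)\,\psi_c(\theta)^2 .\tag{2.2}$$
Multiply $\psi_c(\theta)^2$ by $\cos^2\theta_j+\sin^2\theta_j$ for each $j$ with $c_j=0$ and expand. This produces one term for each point of $c$. As the rows partition the cube,
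$$J(1;\theta)=\prod_{j=1}^n(\cos^2\theta_j+\sin^2\theta_j)=1 .\tag{2.3}$$

The *interaction* of a set $T$ of columns is the function $v_T(c)=\prod_{j\in T}c_j$. We write $v_j$ for $v_{\{j\}}$, and $v_\emptyset=1$. Thus $J(v_T;\theta)$ is a weighted version of the $J$-characteristic of [5]. Let
$$M(S)=\operatorname{span}\{v_T:T\subseteq S\},\qquad M_0(S)=\operatorname{span}\{v_T:\emptyset\ne T\subseteq S\},$$
and let $d(S)=\dim M(S)$. Clearly $d(S)\le N$.

Let $\theta^S$ be obtained from $\theta$ by resetting $\theta_j$ to $\pi/4$ for all $j\in S$. The double-angle formulas give
$$\psi_c(\theta)^2=\psi_c(\theta^S)^2\prod_{j\in S}(1+c_j\cos2\theta_j),$$
and hence
$$J(f;\theta)=\sum_{T\subseteq S}J(fv_T;\theta^S)\prod_{j\in T}\cos2\theta_j .\tag{2.4}$$
When all angles equal $\pi/4$, we write $\langle f,g\rangle$ for $J(fg;\theta)$. This is an inner product, with weights $2^{-|c|}$.

**Lemma 2.1.**

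(a) *If $\emptyset\ne T\subseteq S$, then $J(v_T;\theta^S)=0$ for every $\theta$.*

(b) *For disjoint sets $S_1,\ldots,S_m$, the spaces $M_0(S_1),\ldots,M_0(S_m)$ are orthogonal to one another and to the constants.*

*Proof.* Take $f=1$ in (2.4) and use (2.3). The products $\prod_{j\in T}\cos2\theta_j$ are linearly independent, and their coefficients do not involve the angles in $S$. This gives (a). Part (b) follows because $v_Tv_{T'}=v_{T\cup T'}$ for disjoint $T,T'$. $\square$

In particular, $\dim M_0(S)=d(S)-1$, every column contains both signs, and $N\ge n+1$. With $p_j=\cos^2\theta_j$, identity (2.3) and Lemma 2.1 are familiar facts about product measures and Fourier coefficients, and we claim no novelty for them.

For $x\in\{-1,1\}^n$, let $\theta(x)$ have $j$th entry $0$ if $x_j=1$ and $\pi/2$ if $x_j=-1$. Then $\psi_c(\theta(x))^2$ is $1$ if $x\in c$ and $0$ otherwise. For a column $h$, define
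$$P_h(\theta)=J(v_h^2;\theta).\tag{2.5}$$
Thus $P_h(\theta(x))$ indicates whether the row containing $x$ belongs to $U_h$. Since $v_h^3=v_h$, formula (2.4) with $S=\{h\}$ and Lemma 2.1(a) show that $P_h$ does not depend on $\theta_h$.

Write $g\to h$ if $P_h$ depends on $\theta_g$. Call two rows *$g$-adjacent* if they clash at $g$ and nowhere else. Equivalently, they are distinct and contain two points that differ only in coordinate $g$. As $P_h$ is multilinear in the quantities $\cos2\theta_j$,
$$g\to h\iff\text{there are two $g$-adjacent rows of which exactly one lies in } U_h .\tag{2.6}$$

### 2.2. Fully split partitions

Call $D$ *fully split* if, for every column $g$, the graph of $g$-adjacency on $U_g$ is connected. If this fails for $g$, divide $U_g$ into two nonempty sets with no $g$-adjacency between them. Replace column $g$ by two columns, each agreeing with $g$ on one of the sets and vanishing elsewhere. We call this operation a *split*. It is analogous to the shifting of cubes in a cube tiling; see the replacement lemma in [3].

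**Lemma 2.2.** *A split produces an $N\times(n+1)$ partition, increases $s(D)$ by at most four, and preserves irreducibility. Finitely many splits lead to a fully split partition.*

*Proof.* Two rows that clash only at $g$ lie in the same one of the two sets. Hence every two rows still clash. The numbers $|c|$ do not change, so the new array is a partition. Only the four pairs $(j,\varepsilon)$ belonging to the new columns can add to $s(D)$.

Identify the old cube with the set of points whose two new coordinates are equal. Each new row meets this set in the corresponding old row, and any subcube meets it in a subcube or in the empty set. So if some new rows have a subcube as their union, the corresponding old rows do too. This proves that irreducibility is preserved. The process terminates because $n\le N-1$ at every stage. $\square$

Say that $g$ and $h$ *cross* if $g\to h$ and $h\to g$. Let $\Gamma$ be the graph on the columns whose edges are the crossing pairs. A nonempty set of columns is *connected* if it induces a connected subgraph of $\Gamma$.

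The next lemma identifies $\Gamma$ with the overlap graph of the sets $U_j$. Parts (b) and (c) adapt the standard nesting property of overlap components [7].

**Lemma 2.3.** *Let $D$ be fully split.*

(a) *Let $g\ne h$. If $g\not\to h$, then $c_h$ is constant on $U_g$. Moreover, $g\to h$ if and only if $U_g$ meets $U_h$ and $U_g\not\subseteq U_h$.*

(b) *Let $S$ be connected, and let $g\notin S$ cross no member of $S$. If $g\to h$ for some $h\in S$, then $U_S\subseteq H(g,\varepsilon)$ for some $\varepsilon$.*

(c) *Among the components of an induced subgraph of $\Gamma$, let $S$ be one with $|U_S|$ smallest. Then every column in the other components is constant on $U_S$.*

*Proof.* (a) Suppose $g\not\to h$. By (2.6), two $g$-adjacent rows have the same value of $c_h^2$. They do not clash at $h$, so they have the same value of $c_h$. Since $D$ is fully split, $c_h$ is constant on $U_g$. In particular, $U_g$ is disjoint from $U_h$ or contained in it. If $g\to h$, then (2.6) excludes both possibilities.

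(b) Here $h\not\to g$ and $U_h$ meets $U_g$. By (a), $U_h\subseteq H(g,\varepsilon)$ for some $\varepsilon$. Let $h'\in S$ cross $h$. Then $U_{h'}$ meets $U_h$ without containing it, so it meets $U_g$ without containing it. Thus $g\to h'$, and the same reasoning gives $U_{h'}\subseteq H(g,\varepsilon)$. The sign is the same because $U_{h'}$ meets $U_h$. Now use the connectedness of $S$.

(c) Suppose $g\to h$, with $g\in S$ and $h$ in another component $S'$. Then (b) gives $U_{S'}\subseteq H(g,\varepsilon)\subsetneq U_S$, contrary to the choice of $S$. So by (a), each such $h$ is constant on $U_g$ for every $g\in S$. The sets $U_g$ of two crossing columns intersect, and hence $h$ is constant on $U_S$. $\square$

For a set $S$ of columns and a point $x$, the *$S$-slice through $x$* is the set of rows containing some point that agrees with $x$ outside $S$. The restrictions of these rows to $S$ partition $\{-1,1\}^S$, possibly with zero columns. The slice is *trivial* if it consists of one row, which then vanishes on $S$. Every row of a nontrivial $S$-slice lies in $U_S$.

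Call $S$ a *block* if all nontrivial $S$-slices induce the same partition of $\{-1,1\}^S$. A single column is a block, and so is the set of all columns. The following rank theorem is proved in the Appendix.

**Theorem 1.** *Let $D$ be fully split and let $S$ be a connected set of columns. Then:*

(a) $d(S)\ge2|S|-1$;

(b) *$d(S)\ge2|S|$ if $|S|\le2$ or if $S$ is not a block.*

Applying this to the components of $\Gamma$ gives a bound on the number of rows.

**Theorem 2.** *Let $D$ be fully split. Suppose that $\Gamma$ has $n_0$ isolated vertices and $m$ other components, of sizes $n_1,\ldots,n_m$. Then*
$$N\ge1+n_0+\sum_{i=1}^m\max(3,\,2n_i-2).\tag{2.7}$$

*Proof.* By Lemma 2.1(b), $N\ge1+\sum_S\{d(S)-1\}$, the sum being over all components $S$ of $\Gamma$. Apply Theorem 1 to each term. $\square$

**Example 1.** Let $D_3$ have the five rows
$$(1,1,1),\quad(-1,-1,-1),\quad(1,-1,0),\quad(0,1,-1),\quad(-1,0,1).$$
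For each $g$, the graph of $g$-adjacency is a path on four rows, so $D_3$ is fully split. Here $P_1(\theta)=1-\cos^2\theta_2\sin^2\theta_3$, and $P_2,P_3$ are obtained cyclically. Hence $\Gamma$ is a triangle, and equality holds in Theorem 1(a) for $S=\{1,2,3\}$ and in (2.7). Thus the exception for blocks cannot be removed.

## 3. Irreducible partitions

We now prove the conjecture of [6] on the minimum size.

**Theorem 3.** *Every irreducible $N\times n$ partition satisfies $N\ge2n-1$.*

*Proof.* By Lemma 2.2 we may assume that $D$ is fully split, since splitting keeps $N$ fixed and increases $n$. We claim that $\Gamma$ is connected.

Otherwise, Lemma 2.3(c) gives a component $S$ such that all rows in $U_S$ agree outside $S$. Let $C$ be the subcube having these common entries outside $S$ and zeros on $S$. Every row of $U_S$ is contained in $C$. Conversely, if $x\in C$, then the $S$-slice through $x$ contains all rows of $U_S$. It is therefore nontrivial, and so the row containing $x$ lies in $U_S$. Hence the rows of $U_S$ have union $C$.

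Every column contains both signs. This gives $|U_S|\ge2$. It also gives $|U_S|<N$, because there is a column outside $S$ and it is constant on $U_S$. We have contradicted irreducibility, and the claim follows.

Theorem 1(a), applied to the set of all columns, now yields $N\ge2n-1$. $\square$

The bound is attained for every $n\ge3$, as shown in [6]. For completeness we verify an example of this size.

**Example 2.** Let $m=n-1\ge2$, and let exponents denote repetition. Take the $2m+1$ rows
$$(1;\,1^{i-1},-1,0^{m-i}),\qquad(-1;\,0^{i-1},-1,1^{m-i})\qquad(1\le i\le m),\qquad(0;\,1^m).$$
When the first coordinate is fixed, the remaining ones are read until a $-1$ is found. They are read from the left if the first coordinate is $1$, and from the right if it is $-1$. So the rows form a partition.

In the first of these decision trees, the subcubes that are unions of leaves are the leaves themselves and $(1^i,0^{m-i})$, $0\le i\le m$. In the second tree they are the mirror images of these. The two lists have only $1^m$ and $0^m$ in common.

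Let a subcube $C$ be the union of at least two rows. If $C$ fixed the first coordinate, it would meet the row $(0;1^m)$ without containing it. So the first coordinate is free, and the rest of $C$ occurs in both lists. As $C\ne(0;1^m)$, it is the whole cube. Thus the partition is irreducible.

The minimum weight problem of [6] can be answered as well. Let the *weight* of a row be its number of entries $-1$, and let $W_i$ be the number of rows of weight at least $i$.

**Theorem 4.** *An irreducible partition with $n\ge3$ has $W_0\ge2n-1$ and $W_1\ge2n-2$. In addition, either* (i) *$W_2\ge n-1$, or* (ii) *$W_2\ge n-2$ and $W_3\ge1$.*

*Proof.* Exactly one row has weight zero, namely the row containing the point $1^n$. So the first two bounds follow from Theorem 3. Every row of weight one contains one of the $n$ neighbors of $1^n$, so there are at most $n$ such rows. If there are fewer than $n$, then (i) holds.

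Suppose there are exactly $n$. Then $W_2\ge n-2$, and the row of weight zero is the single point $1^n$. By Lemma 2.1, $\langle v_{\{1,\ldots,n\}},1\rangle=0$, so some other row is a single point of odd weight. Its weight is not one, since otherwise these two rows would form a proper subcube. Hence (ii) holds. $\square$

In the language of [6], the weight vector majorizes $(1,n-1,n-1,0,\ldots)$ or $(1,n,n-3,1,0,\ldots)$.

## 4. Results on nonsingular partitions

Splitting need not preserve nonsingularity. We therefore prove an inequality that holds for all partitions.

**Theorem 5.** *Every $N\times n$ partition $D$ satisfies*
$$4N+s(D)\ge5n+5 .\tag{4.1}$$
*In particular, a nonsingular partition of deficiency $k$ has $n\le4k-5$. For each $k$, there are only finitely many nonsingular unsatisfiable hitting clause-sets of deficiency $k$, up to isomorphism.*

*Proof.* By Lemma 2.2, a split keeps $N$ fixed and increases $5n-s(D)$. So it suffices to prove (4.1) for fully split $D$. Use the notation of Theorem 2. For every integer $t\ge2$ we have $4\max(3,2t-2)\ge5t+1$. Hence (2.7) gives
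$$4N\ge4+4n_0+5(n-n_0)+m=5n+4+m-n_0 .$$
It remains to show that
$$m+s(D)\ge n_0+1 .\tag{4.2}$$
If $n_0=0$, then $m\ge1$ and (4.2) holds. Assume that $n_0\ge1$, and let $I$ be the set of isolated vertices. By Lemma 2.3(a), if $i,j\in I$ are distinct and $U_i$ meets $U_j$, then
$$U_i\subseteq H(j,\varepsilon)\quad\text{or}\quad U_j\subseteq H(i,\varepsilon)\qquad\text{for some }\varepsilon.\tag{4.3}$$

Consider the $2n_0$ pairs $(j,\varepsilon)$ with $j\in I$. Call such a pair *occupied* if $U_i\subseteq H(j,\varepsilon)$ for some $i\in I$. To each occupied pair assign such an $i$ with $|U_i|$ largest.

This assignment is injective. Indeed, suppose that two different pairs $(j,\varepsilon)$ and $(j',\varepsilon')$ receive the same $i$. Then $j\ne j'$, and by (4.3) we may assume that $U_j\subseteq H(j',\varepsilon')$. As $U_i\subsetneq U_j$, this contradicts the choice made for $(j',\varepsilon')$. Also, an element $i\in I$ that maximizes $|U_i|$ over all of $I$ is never assigned. So at most $n_0-1$ pairs are occupied, and at least $n_0+1$ are unoccupied. By (4.3), the sets $H(j,\varepsilon)$ of the unoccupied pairs are pairwise disjoint.

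At most $s(D)$ of these sets consist of a single row. Any other one, say $H(j,\varepsilon)$, contains two rows, and these clash at some $g\ne j$. Then $c_g$ is not constant on $U_j$, so $j\to g$ by Lemma 2.3(a). Let $S$ be the component of $g$. Since $U_S$ meets $H(j,\varepsilon)$, Lemma 2.3(b) gives $U_S\subseteq H(j,\varepsilon)$. As the pair is unoccupied, $|S|\ge2$. Disjoint sets $H(j,\varepsilon)$ give different components, so at most $m$ sets are of this kind. This proves (4.2), and hence (4.1).

With $s(D)=0$ and $N=n+k$, inequality (4.1) reads $n\le4k-5$. Then $N\le5k-5$, and there are only finitely many arrays of such sizes. $\square$

The following gluing construction, due to Kullmann and Zhao [10], shows that the bound is exact.

**Example 3.** The partition $D_3$ of Example 1 is nonsingular, with $k=2$ and $n=3$. Given a nonsingular $N\times n$ partition $D$, take the rows $(1;c;0^3)$ for $c\in D$ and $(-1;0^n;c')$ for $c'\in D_3$. They form a nonsingular $(N+5)\times(n+4)$ partition, whose deficiency is larger by one. Repeating this step gives $n=4k-5$ for every $k\ge2$.

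## 5. Summary and future work

A trigonometric representation was used to bound the rank of the interactions in a subcube partition. For each deficiency $k\ge2$, this determines the largest possible number of coordinates. It is $k+1$ for irreducible partitions and $4k-5$ for nonsingular ones.

Some related questions are not settled here. The minimum size of an irreducible partition of $\{0,\ldots,q-1\}^n$, for $q\ge3$, is also considered in [6]. Our proof distinguishes only between a column that raises the rank by one and a column that raises it by more. A sharp result for larger $q$ would need control of several intermediate cases.

The finiteness conjecture also has a broader version, concerning patterns of arbitrary minimally unsatisfiable formulas [10]. There the subcubes may overlap, so (2.3) fails and the present argument does not apply.

Finally, it would be of interest to classify the irreducible partitions with exactly $2n-1$ parts. Theorem 3 and Lemma 2.2 show that all of them are fully split.

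## Appendix: Proof of Theorem 1

Throughout, $D$ is fully split. We write $S+h$ for $S\cup\{h\}$ and $S-h$ for $S\setminus\{h\}$. Five lemmas prepare an induction on $|S|$.

**Lemma A.1.** *Let $h\notin S$, and let the points $x,x'$ differ only in coordinate $h$. Suppose that the $S$-slice through $x$ is nontrivial and the $S$-slice through $x'$ is trivial. Then all rows of the former have $c_h=x_h$, and the row of the latter has $c_h=-x_h$.*

*Proof.* A row of either slice with $c_h=0$ would belong to both. This is impossible, since the rows of the first slice lie in $U_S$ and the row of the second does not. $\square$

**Lemma A.2.** *If $B$ is a block and $h\notin B$ crosses some $g\in B$, then $d(B+h)\ge2|B|+2$.*

*Proof.* Let $Q$ be the partition of $\{-1,1\}^B$ induced by the nontrivial $B$-slices. Every row in $U_B$ belongs to such a slice, so $Q$ has no zero column. By Lemma 2.1 applied to $Q$, the functions $1$ and $v_j$, $j\in B$, are linearly independent on every nontrivial $B$-slice.

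Suppose that $f+v_hf'=0$, where $f$ and $f'$ are linear combinations of these $|B|+1$ functions. It suffices to show that $f=f'=0$.

Since $h\to g$, there are points $x,x'$, differing only at $h$, with $P_g(\theta(x))\ne P_g(\theta(x'))$. Their $B$-slices induce different partitions. As $B$ is a block, we may assume that the slice through $x$ is nontrivial and the other is trivial. Put $\varepsilon=x_h$. By Lemma A.1, $f+\varepsilon f'$ vanishes on the slice through $x$. Therefore $f=-\varepsilon f'$, and so
$$(v_h-\varepsilon)f'=0 .$$

Since $g\to h$, there are points $y,y'$, differing only at $g$, with $P_h(\theta(y))\ne P_h(\theta(y'))$. As $P_h$ does not depend on $\theta_h$, we may take $y_h=y'_h=-\varepsilon$. The two points lie in different rows, so the $B$-slice through $y$ is nontrivial. Each of its rows has $c_h\ne\varepsilon$. Thus $f'$ vanishes on this slice, and we get $f'=0$ and $f=0$. $\square$

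The next lemma turns a small increase in rank into a factorization.

**Lemma A.3.** *Let $h\in S$. Then $d(S)\ge d(S-h)+1$. If equality holds, then*
$$P_h(\theta)=P_h(\theta^S)\,A_h(\theta),\tag{A.1}$$
*where $A_h$ depends only on the angles $\theta_j$ with $j\in S$.*

*Proof.* By Lemma 2.1(b), the nonzero function $v_h$ is orthogonal to $M(S-h)$. This gives the inequality. If equality holds, then for each $T\subseteq S-h$ there are a function $f_T\in M(S-h)$ and a constant $a_T$ such that
$$v_hv_T=f_T+a_Tv_h .$$
Multiply by $v_h$ and apply $J(\,\cdot\,;\theta^S)$. Since $v_hf_T\in M_0(S)$, Lemma 2.1(a) gives
$$J(v_h^2v_T;\theta^S)=a_TP_h(\theta^S).$$
If instead $h\in T\subseteq S$, then $v_h^2v_T=v_T$, and so $J(v_h^2v_T;\theta^S)=0$. Substituting in (2.4), with $f=v_h^2$, we obtain (A.1) with
$$A_h(\theta)=\sum_{T\subseteq S-h}a_T\prod_{j\in T}\cos2\theta_j .\qquad\square$$

**Lemma A.4.** *If $S$ is connected and $d(S)=d(S-h)+1$ for every $h\in S$, then $S$ is a block.*

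*Proof.* Call $h\in S$ *active* in an $S$-slice if some row of the slice has $c_h\ne0$. A row $c$ belongs to the $S$-slice through $x$ exactly when $\psi_c(\theta(x)^S)\ne0$. Hence $h$ is active in this slice exactly when $P_h(\theta(x)^S)>0$.

Let $h$ be active in the slice through $x$, and let $g\in S$ cross $h$. The function $P_h(\theta)$ depends on $\theta_g$, whereas $P_h(\theta^S)$ does not. By (A.1), $A_h$ depends on $\theta_g$.

Now fix the angles outside $S$ at their values in $\theta(x)$. By (A.1), $P_h$ becomes a positive multiple of $A_h$, so it still depends on $\theta_g$. On the other hand, by (2.5) it is now a sum of terms $\psi_c^2$ over rows of the slice. Hence one of these rows has $c_g\ne0$, that is, $g$ is active. As $S$ is connected, all members of $S$ are active in every nontrivial $S$-slice.

Finally, let the $S$-slice through $x$ be nontrivial, and let $c$ be the row containing $x$. For $h\in S$, we have $c_h=x_hP_h(\theta(x))$. By (A.1), this is $x_h$ if $A_h(\theta(x))\ne0$ and is $0$ otherwise. So the restriction of $c$ to $S$ is determined by the restriction of $x$ to $S$. Thus all nontrivial $S$-slices induce the same partition. $\square$

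**Lemma A.5.** *Let $S$ be connected and let $h\in S$ be such that $S-h$ has at least two components. Let $S_2$ be a component with $|U_{S_2}|$ smallest, and let $S_1$ be the union of the others. Then:*

(i) $M(S_1+h)\cap M(S_2+h)=M(\{h\})$;

(ii) *neither $S_1+h$ nor $S_2+h$ is a block.*

*Proof.* By Lemma 2.3(c), every column in $S_1$ is constant on $U_{S_2}$. Since $S$ is connected, $h$ crosses some $g_1\in S_1$ and some $g_2\in S_2$.

We first locate a particular slice. The set $U_h$ meets $U_{S_2}$, because $h\to g_2$. It is not contained in $U_{S_2}$, because $h\to g_1$ implies that $c_{g_1}$ is not constant on $U_h$. As $D$ is fully split, there are two $h$-adjacent rows of which exactly one lies in $U_{S_2}$. Hence there are points $x,x'$, differing only at $h$, such that the $S_2$-slice through $x$ is nontrivial and that through $x'$ is trivial.

Put $\varepsilon=x_h$, and let $\Sigma$ be the $(S_2+h)$-slice through $x$. By Lemma A.1, $\Sigma$ consists of at least two rows in $U_{S_2}$, all with $c_h=\varepsilon$, together with one row outside $U_{S_2}$, which has $c_h=-\varepsilon$.

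(i) Clearly $M(\{h\})$ lies in the intersection. Conversely, let $f$ belong to the intersection. After subtracting an element of $M(\{h\})$, we may assume that
$$f\in M_0(S_2)+v_hM_0(S_2),$$
and we must show that $f=0$. Such an $f$ vanishes outside $U_{S_2}$. By Lemma 2.1(a), it also satisfies
$$J(f;\theta^{S_2+h})=0\qquad\text{for all }\theta.\tag{A.2}$$
Since $f\in M(S_1+h)$ and the columns of $S_1$ are constant on $U_{S_2}$, there are constants $a,b$ such that $f=a+bv_h$ on $U_{S_2}$.

Take $\theta=\theta(x)$ in (A.2). The rows of positive weight are exactly those of $\Sigma$, and so $a+b\varepsilon=0$. Thus $f=a(1-\varepsilon v_h)$ on $U_{S_2}$, and $f$ does not take both signs. Now take all angles equal to $\pi/4$ in (A.2). Every row then has positive weight, and it follows that $f=0$.

(ii) The slice $\Sigma$ is nontrivial, and all its rows have $c_h\ne0$. Since $g_2\to h$, some row has $c_{g_2}\ne0$ and $c_h=0$. Any $(S_2+h)$-slice containing this row is nontrivial and induces a partition different from that of $\Sigma$. So $S_2+h$ is not a block.

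Next, since $g_2\to h$, there are points $y,y'$, differing only at $g_2$, with $P_h(\theta(y))\ne P_h(\theta(y'))$. Their $(S_1+h)$-slices induce different partitions. Suppose that $S_1+h$ is a block. Then one of these two slices is trivial. The other induces the common partition of the block, and so contains a row with $c_{g_1}\ne0$. As the two slices are obtained from each other by changing coordinate $g_2$ alone, this gives $g_2\to g_1$. That is impossible by (2.6), because $c_{g_1}$ is constant on $U_{g_2}$. $\square$

*Proof of Theorem 1.* We use induction on $|S|$. If $|S|=1$, then $d(S)=2$ by Lemma 2.1. For $|S|\ge2$ there are three cases.

*Case 1.* The set $S-h$ is disconnected for some $h\in S$. With the notation of Lemma A.5, both $S_1+h$ and $S_2+h$ are connected proper subsets of $S$, and neither is a block. Lemma A.5(i) and the induction hypothesis give
$$d(S)\ge d(S_1+h)+d(S_2+h)-2\ge2(|S_1|+1)+2(|S_2|+1)-2=2|S| .$$

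*Case 2.* The set $S-h$ is a block for some $h\in S$. This always happens when $|S|=2$. Since $S$ is connected, $h$ crosses a member of $S-h$. Lemma A.2 gives $d(S)\ge2|S|$.

*Case 3.* For every $h\in S$, the set $S-h$ is connected and is not a block. By the induction hypothesis, $d(S-h)\ge2|S|-2$ for every $h\in S$. Lemma A.3 then gives $d(S)\ge2|S|-1$. If equality holds, then $d(S)=d(S-h)+1$ for every $h\in S$, and $S$ is a block by Lemma A.4.

In each case, both (a) and (b) hold. $\square$

## References

[1] Aharoni, R. and Linial, N. (1986). Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. *J. Combin. Theory Ser. A* **43** 196–204.

[2] Berger, M. A., Felzenbaum, A. and Fraenkel, A. S. (1990). Irreducible disjoint covering systems (with an application to Boolean algebra). *Discrete Appl. Math.* **29** 143–164.

[3] Brakensiek, J., Heule, M., Mackey, J. and Narváez, D. (2019). The resolution of Keller's conjecture. arXiv:1910.03740.

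[4] Davydov, G., Davydova, I. and Kleine Büning, H. (1998). An efficient algorithm for the minimal unsatisfiability problem for a subclass of CNF. *Ann. Math. Artif. Intell.* **23** 229–245.

[5] Deng, L.-Y. and Tang, B. (1999). Generalized resolution and minimum aberration criteria for Plackett–Burman and other nonregular factorial designs. *Statist. Sinica* **9** 1071–1082.

[6] Filmus, Y., Hirsch, E. A., Kurz, S., Riazanov, A., Smal, A. and Vinyals, M. (2023). Irreducible subcube partitions. *Electron. J. Combin.* **30**(3) P3.29.

[7] Fulkerson, D. R. and Gross, O. A. (1965). Incidence matrices and interval graphs. *Pacific J. Math.* **15** 835–855.

[8] Kleine Büning, H. (2000). On subclasses of minimal unsatisfiable formulas. *Discrete Appl. Math.* **107** 83–98.

[9] Korec, I. (1984). Irreducible disjoint covering systems. *Acta Arith.* **44** 389–395.

[10] Kullmann, O. and Zhao, X. (2016). Unsatisfiable hitting clause-sets with three more clauses than variables. arXiv:1604.01288.

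[11] Peitl, T. and Szeider, S. (2023). Are hitting formulas hard for resolution? *Discrete Appl. Math.* **337** 173–184.

[12] Zhang, R., Phoa, F. K. H., Mukerjee, R. and Xu, H. (2011). A trigonometric approach to quaternary code designs with application to one-eighth and one-sixteenth fractions. *Ann. Statist.* **39** 931–955.
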